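\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{The geometric and computational role of convexity\\in bilevel programming}
\author{Claude}
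\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolte, L\^e, Pauwels and Vaiter showed that polynomial bilevel programs can have arbitrary semi-algebraic value functions and are $\Sigma_2^p$-hard. They concluded that the lower level has to be assumed regular. We determine exactly which value functions remain under four standard regularity assumptions. Unconstrained strongly convex lower levels give precisely the Nash functions with a single real branch: they compute cube roots, but not square roots. As a consequence, every square parametric polynomial system with a unique, nondegenerate real solution can be solved by minimizing a strongly convex polynomial in more variables. Strong convexity on a cube gives the functions that are max--min combinations of Nash functions on a finite open cover. Strong convexity on a convex set gives all locally Lipschitz semi-algebraic functions. Convexity on a cube with a unique minimizer gives all continuous ones. Convexity therefore adds no geometric regularity to well-posedness. Computationally the roles are reversed: well-posed lower levels remain $\Sigma_2^p$-hard, whereas convex ones, over any semi-algebraic convex body, reduce in polynomial time to single-level problems.
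\end{abstract}

\section{Introduction}

Let $P,Q$ be real polynomials on $\RR^n\times\RR^m$ and let $\cY\subseteq\RR^m$ be nonempty, closed and semi-algebraic. We study the bilevel problem
\begin{equation}\label{eq:bp}\tag{BP}
\text{minimize } P(x,y)\quad\text{subject to}\quad y\in\Theta(x):=\argmin_{y\in\cY}Q(x,y)
\end{equation}
through its \emph{value function} $\varphi(x)=\inf_{y\in\Theta(x)}P(x,y)$.

The lower level is \emph{well posed} if, for every $x\in\RR^n$, the set $\Theta(x)$ is a single point $s(x)$, called the \emph{response}. The optimistic and pessimistic formulations then coincide. The lower level is \emph{convex} if $\cY$ is convex and each $Q(x,\cdot)$ is convex on $\cY$. It is \emph{strongly convex} if moreover $\nabla^2_{yy}Q\succeq I$ on $\RR^n\times\cY$. A \emph{cube} is a set $[0,1]^m$. In representation statements, $n$ is given and $m$ may be chosen freely.

\subsubsection*{Motivation and goals}

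Bolte, L\^e, Pauwels and Vaiter \cite{BLPV} proved that every semi-algebraic function is a value function of \eqref{eq:bp}, and that the associated decision problem is $\Sigma_2^p$-hard. They asked for regular classes of problems that escape these phenomena. Their constructions use lower levels with several minimizers. Most algorithms assume that the minimizer is unique, and usually that the lower level is strongly convex.

Two questions follow. Which functions can still be expressed under these assumptions? Is convexity essential, or is it only a convenient way of ensuring well-posedness? We answer both.

\subsubsection*{Well-posed lower levels are convex in disguise}

A \emph{Nash function} is an analytic semi-algebraic function on an open set. A Nash function on $\RR^n$ is algebraic over the field $\RR(x)$. We say that it has a \emph{single real branch} if its minimal polynomial has exactly one real root for almost every $x\in\RR^n$. We call $h\colon\RR^n\to\RR$ \emph{max--min Nash} if $\RR^n$ has a finite cover by open semi-algebraic sets, on each of which $h=\max_i\min_j h_{ij}$ for finitely many Nash functions $h_{ij}$.

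\begin{theorem}[Classification of regular value functions]\label{thm:main}
A function $h\colon\RR^n\to\RR$ is the value function of a problem \eqref{eq:bp} whose lower level is
\begin{itemize}
\item[(a)] well posed and convex on a cube, if and only if $h$ is continuous and semi-algebraic;
\item[(b)] strongly convex on a compact convex set, if and only if $h$ is locally Lipschitz and semi-algebraic;
\item[(c)] strongly convex on a cube, if and only if $h$ is max--min Nash;
\item[(d)] strongly convex on $\RR^m$, if and only if $h$ is Nash with a single real branch.
\end{itemize}
In each case $P$ can be taken linear in $y$.
\end{theorem}

The representations are exact and hold on all of $\RR^n$. Part (d) concerns the setting most used in machine learning, and it contains an algebraic obstruction: $(1+x^2)^{1/3}$ is representable, while $(1+x^2)^{1/2}$ is not, whatever the degree and dimension. This obstruction comes from uniqueness alone, so that convexity costs nothing more.

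\begin{corollary}[Hidden convexity]\label{cor:hidden}
\leavevmode
\begin{enumerate}
\item Every problem \eqref{eq:bp} with compact $\cY$ and well-posed lower level has the same value function as one whose lower level is well posed and convex on a cube.
\item Let $F\colon\RR^n\times\RR^m\to\RR^m$ be polynomial. Suppose that for each $x$ the system $F(x,y)=0$ has exactly one real solution $s(x)$, and that $\partial_yF$ is invertible there. Then every polynomial in $(x,s(x))$ is the value function of a problem with an unconstrained strongly convex lower level.
\end{enumerate}
\end{corollary}

The second statement covers nonconvex lower levels with a single, nondegenerate critical point, equilibria of unconstrained strongly monotone polynomial games, and inverses of polynomial diffeomorphisms.

\subsubsection*{Contributions}

\begin{enumerate}
\item \textbf{Geometry.} Section~\ref{sec:geo} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:hidden}. The main difficulty is that one polynomial of fixed degree must remain convex as $x$ tends to infinity or to a singular point of $h$. We handle these limits with the real spectrum and valuation theory.
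\item \textbf{Computation.} Section~\ref{sec:comp} shows that problems with a convex lower level over a semi-algebraic convex body reduce to the existential theory of the reals, $\exists\RR$. The authors of \cite{BLPV} asked whether their $\Sigma_2^p$-hardness extends to convex lower levels. In this setting it does not, unless $\Sigma_2^p\subseteq\exists\RR$. It does extend to well-posed lower levels.
\end{enumerate}

\subsection*{Earlier work in brief}

Converses of Berge's maximum theorem are known when the data may be arbitrary continuous functions, so that the target can be built into the objective or the constraints \cite{Komiya,BDN}. They are also known for piecewise affine targets \cite{HGL}. I know of no exact classification for polynomial data in any of the four regimes above. The proofs borrow a convexifying factor from Kurdyka and Spodzieja \cite{KS} and the description of Nash functions by Artin and Mazur \cite{AM}. Appendix~\ref{app:related} gives more detail.

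\section{Geometry of well-posed polynomial bilevel optimization}\label{sec:geo}

After the preliminaries, we treat unconstrained lower levels in Section~\ref{sec:free} and constrained ones in Section~\ref{sec:box}. These two sections are independent, apart from one remark.

\subsection{Preliminaries}

We freely use the standard semi-algebraic tools of \cite{BCR}: the Tarski--Seidenberg principle, the finiteness theorem, Tietze extension and the {\L}ojasiewicz inequality. Lemmas~\ref{lem:growth}--\ref{lem:spec} are essentially classical. Short proofs are in Appendix~\ref{app:prelim}.

\subsubsection*{Semi-algebraic estimates and Nash functions}

Given a nonzero polynomial $v$, put
\[
\Omega=\{x\in\RR^n: v(x)\ne0\},\qquad w=2+|x|^2+v^{-2}.
\]
Except in the proof of Theorem~\ref{thm:main}(a), one may think of $v=1$, so that $\Omega=\RR^n$ and $w=3+|x|^2$. Closedness of sets is understood relative to $\Omega$. Let $\cO$ be the ring of quotients of polynomials in $x$ whose denominator has no zero in $\Omega$.

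\begin{lemma}[Growth and domination]\label{lem:growth}
\leavevmode
\begin{enumerate}
\item[(i)] A locally bounded semi-algebraic function $f$ on a closed set $C\subseteq\Omega$ satisfies $|f|\le w^N$ for large $N$. If $f$ is continuous and has no zero, then also $|f|\ge w^{-N}$.
\item[(ii)] Let $K\subseteq\Omega\times\RR^m$ be closed and semi-algebraic, with $|y|$ bounded on $K$ by a power of $w(x)$. Let $A,B$ be continuous semi-algebraic symmetric matrix functions on $K$, with $B\succeq0$ and $A$ positive definite on $\ker B$. Then $A+w^NB\succ0$ on $K$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Artin--Mazur description]\label{lem:AM}
Let $h$ be Nash on a connected open semi-algebraic set $U\subseteq\RR^n$.
\begin{enumerate}
\item[(i)] There is a Nash map $s\colon U\to\RR^m$ with $s_1=h$ and all $s_i\in\RR(x)(h)$, with the following property. If $f=(f_1,\dots,f_r)$ generates the ideal of polynomials vanishing on its graph, then $\partial_yf$ has rank $m$ along the graph.
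\item[(ii)] $U$ has a finite open semi-algebraic cover, on each member of which $h=a(x,\theta)/b(x,\theta)$. Here $a,b$ are polynomials, the denominator does not vanish, and $\theta$ is a Nash function that is everywhere a simple root of a polynomial $F(x,\cdot)$.
\end{enumerate}
\end{lemma}

\subsubsection*{The real spectrum and its valuations}

The real spectrum $\widetilde\Omega$ is the space of ultrafilters $\alpha$ of semi-algebraic subsets of $\Omega$ \cite[Chapter 7]{BCR}. A basis of its topology is given by the sets $\{\alpha:U\in\alpha\}$ with $U$ open. The germs $f(\alpha)$ of semi-algebraic functions along $\alpha$ form a real closed field $R_\alpha\supseteq\RR$, which is algebraic over $\RR(x(\alpha))$. A first-order statement about such germs holds in $R_\alpha$ exactly when the set of points where it holds belongs to $\alpha$.

\begin{lemma}[Closed points]\label{lem:spec}
\leavevmode
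\begin{enumerate}
\item[(i)] If an open set $U_\alpha\in\alpha$ is chosen for each closed point $\alpha$ of $\widetilde\Omega$, then finitely many $U_\alpha$ cover $\Omega$.
\item[(ii)] If $\alpha$ is closed and $f$ is continuous and semi-algebraic on $\Omega$ with $f(\alpha)\ne0$, then $|f(\alpha)|\ge w(\alpha)^{-N}$ for some $N$.
\end{enumerate}
\end{lemma}

An element of $R_\alpha[i]$ is \emph{finite} if its modulus is bounded by a real number. It is then infinitesimally close to a complex number, its \emph{standard part}. The finite elements form the ring of a valuation $\val$, which we restrict to all subfields. We need three facts \cite{EP,vdD}.
\begin{itemize}
\item[(V1)] A valued field is henselian if every polynomial $u+\sum_{i=0}^De_iu^i$, with all $e_i$ in the maximal ideal, has a root in that ideal.
\item[(V2)] A henselian field with residue field $\RR$ and divisible value group is real closed.
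\item[(V3)] The henselization $\kappa^h$ of $\kappa$ has the same residue field as $\kappa$. In residue characteristic zero, it contains every finite extension of $\kappa$ with the same residue field and value group.
\end{itemize}

The following substitutes for radicals will enlarge value groups.

\begin{definition}[Scale functions]
Let $p$ be a polynomial, $k\ge2$ an integer and $\varepsilon\in\cO$ positive. The associated \emph{scale function of order $k$} is the unique nonnegative root $\rho(x)$ of
\[
G(x,\rho)=\rho^k+\varepsilon(x)\rho-p(x)^2 .
\]
It is continuous and semi-algebraic. Its \emph{potential} $\int_0^\rho G(x,t)\,dt$ has second derivative at least $\varepsilon$ on $\RR_+$, and on all of $\RR$ if $k$ is odd.
\end{definition}

\begin{lemma}[Values of scale functions]\label{lem:scale}
If $\alpha$ is closed and $p(\alpha)\neq0$, then for each $k\ge2$ some scale function of order $k$ satisfies $\val\rho(\alpha)=\frac2k\val p(\alpha)$.
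\end{lemma}
\begin{proof}
We always have $\rho\le1+p^2$. By Lemma~\ref{lem:spec}(ii), we can take $\varepsilon=w^{-N}$ with $\varepsilon(1+p^2)\le p^2/2$ at $\alpha$. Then $p^2/2\le\rho^k\le p^2$ at $\alpha$.
\end{proof}

\subsection{Value functions with an unconstrained strongly convex lower level}\label{sec:free}

In this section $v=1$.

\begin{theorem}[Unconstrained lower levels]\label{thm:free}
The value functions of problems with a strongly convex lower level and $\cY=\RR^m$ are exactly the Nash functions with a single real branch.
\end{theorem}

The proof rests on two lemmas. The first gives necessity.

\begin{lemma}[Parity obstruction]\label{lem:parity}
Let $s$ be a Nash map on a connected open semi-algebraic set $U\subseteq\RR^n$. Suppose that $s(x)$ is the only real solution of a fixed polynomial system $f(x,y)=0$, for each $x\in U$. Then every $h\in\RR[x,s]$ has odd degree over $\RR(x)$, and its minimal polynomial has exactly one real root for almost every $x\in U$.
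\end{lemma}
\begin{proof}
Let $L=\RR(x)(s)$ have degree $D$ over $\RR(x)$. Choose a primitive element $\theta=\ip cs$ with $c\in\RR^m$. Write $s=r(x,\theta)$ and $h=r_0(x,\theta)$, where $r,r_0$ are polynomial in $\theta$ over $\RR(x)$.

For generic $x\in U$, the minimal polynomial of $\theta$ has $D$ distinct complex roots. Each root $T$ gives a solution $r(x,T)$ of the system, and $\ip c{r(x,T)}=T$. Hence $\theta(x)$ is the only real root, and $D$ is odd. Therefore the degree of $h$ and the integer $e=[L:\RR(x)(h)]$ are odd.

The polynomial $\prod_T(t-r_0(x,T))$ is the $e$-th power of the minimal polynomial of $h$. So, for generic $x$, a real root $t$ of the latter equals $r_0(x,T)$ for exactly $e$ roots $T$. Conjugation permutes these roots, so one of them is real. It follows that $t=h(x)$.
\end{proof}

The second lemma adapts the multiplier of \cite{KS} to polynomials that have a zero.

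\begin{lemma}[Uniform convexification]\label{lem:convexify}
Fix $c,C,R>0$ and an integer $e\ge1$. Let $\cG$ be the set of polynomials $g$ on $\RR^M$ of degree at most $2e$, with coefficients bounded by $C$, that have a zero $s$ with $|s|\le R$ and
\begin{equation}\label{eq:coercive}
g(z)\ge c\,|z-s|^2(1+|z-s|^2)^{e-1}\qquad(z\in\RR^M).
\end{equation}
There are an integer $D$, a constant $c'>0$ and a polynomial $V$ in $z$ and in the coefficients of $g$ such that, for all $g\in\cG$,
\[
\deg_z(gV)\le2D,\qquad\nabla^2_{zz}(gV)\succeq c'(1+|z|^2)^{D-1}I .
\]
\end{lemma}
\begin{proof}
The set $\cG$ is compact, and $s$ and $H=\frac12\nabla^2g(s)\succeq cI$ depend continuously on $g$. All constants below are uniform on $\cG$. In the coordinates $u=H^{1/2}(z-s)$ we have $g=|u|^2+O(|u|^3)$. Put $\omega=1+|u|^2$. For a unit vector $\xi$,
\begin{equation}\label{eq:hess}
\frac{\xi^\top\nabla^2(g\omega^N)\xi}{\omega^N}
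=\xi^\top\nabla^2g\,\xi+\frac{4N}{\omega}\ip{\nabla g}\xi\ip u\xi+\frac{2Ng}{\omega}+\frac{4N(N-1)g}{\omega^2}\ip u\xi^2 .
\end{equation}
Choose $r_0>0$ small, independently of $N$. For $|u|\le r_0$, the first term is at least $1$. The next two have sum at least $(N/\omega)(|u|^2-O(|u|^3))\ge0$, and the last is nonnegative.

For $|u|\ge r_0$, \eqref{eq:coercive} gives $g\ge c_1\omega^e$. Hence $|\nabla g|\le Kg/\sqrt\omega$ and $\|\nabla^2g\|\le Kg/\omega$ for some $K$. With $t=|\ip u\xi|/\sqrt\omega$ and $N\ge2$, the right side of \eqref{eq:hess} is at least
\[
\frac g\omega\bigl(-K-4NKt+2N+4N(N-1)t^2\bigr)\ge\frac g\omega\,(2N-K-2K^2).
\]

Fix a large $N$ and let $D=e+N$. The required bound then holds with $\omega^N$ in place of $V$. It survives small perturbations among polynomials of degree at most $2D$. The coefficients of $\omega^N$ are continuous functions on $\cG$, so the Weierstrass theorem lets us replace them by polynomials in the coefficients of $g$.
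\end{proof}

\begin{proof}[Sketch of proof for Theorem~\ref{thm:free}]
We describe $h$ by equations with one real solution and apply Lemma~\ref{lem:convexify} to the sum of their squares. The obstacle is that nonreal solutions may approach real space as $x\to\infty$, which destroys \eqref{eq:coercive}. Once odd scale functions are adjoined, a valuation argument provides extra coordinates in which this no longer happens. The scale functions are then computed by extra lower-level variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If the lower level is strongly convex on $\RR^m$, the response is the only real solution of $\nabla_yQ=0$. It is Nash by the implicit function theorem, so Lemma~\ref{lem:parity} applies.

Conversely, let $h$ be Nash with a single real branch. Consider systems $f(x,y)=0$ that are polynomial in $y$, with continuous semi-algebraic coefficients. Call such a system \emph{regular} if
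\begin{itemize}
\item for every $x\in\RR^n$ it has exactly one real solution $s(x)$, and $s$ is continuous;
\item for every $x\in\RR^n$, the matrix $\partial_yf$ has full column rank at every complex solution.
\end{itemize}
Its solution sets $Z_x$ over $\CC$ and $Z_\alpha$ over $R_\alpha[i]$ are then finite. We keep the letter $s$ for the real solution when variables are added.

\paragraph{Step 1: a regular system on a sphere.}
Take $s$ and $f$ from Lemma~\ref{lem:AM}(i). Let $\Delta$ be the sum of the squares of the $m\times m$ minors of $\partial_yf$. Add a variable $t$ and the equation $t\Delta=1$. This ensures the rank condition.

Let $(x_0,y_0)$ be a real solution of $f=0$ with $\Delta\ne0$. The variety $f=0$ has pure dimension $n$, so near this point it is the graph of a real analytic map $y(x)$. For generic $x$, the coordinate $y_1(x)$ is a real root of the minimal polynomial of $h$, and hence equals $h(x)$. The other coordinates are generically rational functions of $(x,y_1)$. Thus $y=s$ generically, and $y_0=s(x_0)$ by continuity. The system is regular.

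Let $y$ now denote all its variables. For large $N_0$, the polynomial $\pi=w^{2N_0}-\sum y_i^2$ is positive on the real solutions. The Positivstellensatz \cite[Section 4.4]{BCR} gives sums of squares $\sigma_1,\sigma_2$ with $\sigma_1\pi\equiv1+\sigma_2$ modulo the equations. Put $b=1+\sigma_1+\sigma_2$. Then
\[
b^2\pi\equiv b\,(1+\sigma_2+\sigma_1\pi^2)=1+\textstyle\sum_ja_j^2
\]
for some polynomials $a_j$. Add variables $r_0,r_j$ with the equations $br_0=1$ and $r_j=a_jr_0$, and then divide all variables by $w^{N_0}$. We obtain a regular system with polynomial coefficients. All its complex solutions satisfy $\sum y_i^2=1$, and $h=w^{N_0}s_1$.

\paragraph{Step 2: moving the nonreal solutions away from real space.}
Let $\cA$ be the ring of functions $a/b$, where $a,b$ are polynomials in $x$ and in scale functions of odd order, and $b$ has no zero. Fix a closed point $\alpha$, and let $\kappa\subseteq R_\alpha$ be the fraction field of $\cA(\alpha)$. We record the following fact.
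\begin{itemize}
\item[$(\star)$] Any finite family in $\kappa$, multiplied by a suitable common factor in $[\frac12,1]$, lies in $\cA(\alpha)$.
\end{itemize}
To see this, choose a common denominator $d$ and replace $1/d$ by $d/(d^2+w^{-N})$, with $N$ given by Lemma~\ref{lem:spec}(ii) for $d^2$.

\emph{Claim: for each nonreal $\zeta\in Z_\alpha$, the residue field of $\kappa(\zeta)$ is $\CC$.}

Let $\Gamma\subseteq\Gamma'$ be the value groups of $\kappa$ and $\kappa(s(\alpha))$. Both lie in the divisible hull of the group generated by the values $\val p(\alpha)$ of polynomials. By Lemma~\ref{lem:scale}, $\Gamma$ contains $\frac1k\val p(\alpha)$ for all odd $k$. So $\Gamma'/\Gamma$ is a finite $2$-group.

Suppose this group is nontrivial. Then there is a nontrivial character $\chi\colon\Gamma'\to\{\pm1\}$ that is trivial on $\Gamma$. Declaring $a$ positive when $\chi(\val a)\,a>0$ defines a second ordering of $\kappa(s(\alpha))$ that extends the ordering of $\kappa$. It yields a second $\kappa$-embedding of this field into the real closure $R_\alpha$ of $\kappa$, and hence a second real solution. This is impossible. Thus $\Gamma'=\Gamma$, and by (V3) the coordinates of $s(\alpha)$ lie in $\kappa^h$.

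If $\kappa(\zeta)$ had residue field $\RR$, so would $\kappa(\zeta)^h$, and this field would be formally real. It contains the coordinates of two distinct solutions, $s(\alpha)$ and $\zeta$. But by Tarski--Seidenberg, the system has only one solution for each parameter value in any real closed extension of $\RR$. This proves the claim.

By the claim and $(\star)$, for each nonreal $\zeta\in Z_\alpha$ there is $\theta\in\cA[y]$ whose value at $(\alpha,\zeta)$ is finite with nonreal standard part. Put $\psi(t)=|\im t|/(1+|t|^2)$. For a real $c>0$, let $U_\alpha$ be the set of $x$ with the following property:
\begin{equation}\label{eq:away}
\text{each $\zeta\in Z_x\setminus\{s(x)\}$ with $|\im\zeta|\le1$ has $\psi(\theta(x,\zeta))>c$ for one of the chosen $\theta$.}
\end{equation}
For small $c$ we have $U_\alpha\in\alpha$.

The set $U_\alpha$ is open. Indeed, let $x_k\to x$ and let $\zeta_k$ violate \eqref{eq:away} at $x_k$. The sequence $\zeta_k$ is bounded, because $|\re\zeta_k|^2=1+|\im\zeta_k|^2$. It cannot accumulate at $s(x)$, because the rank condition makes solutions locally unique. So any accumulation point violates \eqref{eq:away} at $x$.

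By Lemma~\ref{lem:spec}(i), one finite family $\theta_1,\dots,\theta_l$ and one constant $c$ satisfy \eqref{eq:away} for all $x$. Add variables $a_j,b_j$ and the equations
\[
(1+\theta_j^2)\,a_j=1-\theta_j^2,\qquad(1+\theta_j^2)\,b_j=2\theta_j .
\]
These force $1+\theta_j^2\ne0$ and $a_j^2+b_j^2=1$. The new system, in variables $z\in\RR^M$, is therefore regular. It has coefficients in $\cA$, and its solutions satisfy $\sum z_i^2=R^2$ with $R^2=l+1$.

For this system and every closed $\alpha$,
\begin{equation}\label{eq:noninf}
\text{no nonreal $\zeta\in Z_\alpha$ has an infinitesimal imaginary part.}
\end{equation}
Such a $\zeta$ would be finite with real standard part, by the sphere equation. If $1+a_j=2/(1+\theta_j^2)$ is infinitesimal, then $\theta_j$ is infinite. Otherwise $\theta_j=b_j/(1+a_j)$ has real standard part. In both cases $\psi(\theta_j)$ is infinitesimal. Since the $y$-part of $\zeta$ is nonreal, this contradicts \eqref{eq:away}.

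\paragraph{Step 3: uniformly nondegenerate equations.}
Fix a closed $\alpha$ again. By \eqref{eq:noninf}, a linear form $\ell$ on $\RR^M$ that avoids finitely many hyperplanes has $\im\ell(\zeta)$ non-infinitesimal for all nonreal $\zeta\in Z_\alpha$. Choose a basis of such forms.

Let $J\subseteq\kappa[z]$ be the ideal of the system. It is radical by the rank condition. So $\prod_{\zeta\in Z_\alpha}(T-\ell(\zeta))$ is the characteristic polynomial of $\ell$ acting on $\kappa[z]/J$. Divide it by a coefficient of largest modulus. This gives
\[
\Pi_\ell(T)=\bigl(T-\ell(s(\alpha))\bigr)W_\ell(T)\in\kappa[T],\qquad\Pi_\ell(\ell(z))\in J .
\]
For nonreal $\zeta$, the standard part of $(T-\ell(\zeta))/\max(1,|\ell(\zeta)|)$ is a nonzero constant or a linear polynomial with a nonreal root. By Gauss's lemma, $W_\ell$ therefore has finite coefficients, and its standard part has no real root.

Write $\Pi_\ell(\ell(z))$ as a combination of the equations, and apply $(\star)$ to the coefficients of the multipliers. This gives an element of $\cA[z]$ that vanishes at $s(x)$ for all $x$. Divide it by one plus the sum of the squares of its coefficients, and call the result $F_\ell$. The coefficients of $F_\ell$ are bounded on $\RR^n$. At $\alpha$, it equals $\Pi_\ell(\ell(z))$ times a finite, non-infinitesimal factor. Hence the function
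\[
\gamma(x)=\inf_{0<|z-s(x)|\le3R}\ \frac{\sum_\ell F_\ell(x,z)^2}{|z-s(x)|^2}
\]
exceeds a positive real constant at $\alpha$. This function is semi-algebraic. It is also continuous, since $F_\ell(x,s(x)+t\xi)/t$ extends continuously to $t=0$. So it exceeds that constant on an open set belonging to $\alpha$.

By Lemma~\ref{lem:spec}(i), there is a finite family of polynomials $F\in\cA[z]$, with bounded coefficients and vanishing at $s(x)$, such that $\sum F^2\ge c|z-s(x)|^2$ whenever $|z-s(x)|\le3R$. For a large even $e$, put
\[
g=\sum F^2+(|z|^2-R^2)^e .
\]
If $|z-s|\ge3R$, then $|z|^2-R^2\ge|z-s|^2/3$. Thus all the polynomials $g(x,\cdot)$, for $x\in\RR^n$, lie in a single set $\cG$ as in Lemma~\ref{lem:convexify}. We obtain $V\in\cA[z]$ with $\nabla^2_{zz}(gV)\succeq c'(1+|z|^2)^{D-1}I$.

\paragraph{Step 4: computing the scale functions.}
Only finitely many scale functions $\rho_i^*(x)$ occur in $g$ and $V$. Let $k_i$ be their odd orders and $G_i$ their equations. Replace them by new variables $\rho_i$, and now write $y=(\rho,z)$. Let $\mathfrak a\subseteq\cO[y]$ be the ideal of the graph of $(\rho^*,s)$. Let $Q_0$ be the sum of the potentials, and put
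\[
E=\textstyle\sum_iG_i^2\ \ge\ (\min_i\varepsilon_i)^2\,|\rho-\rho^*|^2 .
\]

Multiply $gV$ by a large even power of the product of the denominators. Since $g$ is a sum of squares vanishing on the graph, we get $Q_1\in\mathfrak a^2$. There are an integer $b$ and positive continuous semi-algebraic functions $\mu,L$ of $x$ such that
\[
\frac{\nabla^2_{zz}Q_1}{(1+|z|^2)^{D-1}}
\succeq\Bigl(\mu-L|\rho-\rho^*|(1+|\rho|^2)^b\Bigr)I
\succeq\Bigl(\frac\mu2-\frac{L^2}{2\mu}|\rho-\rho^*|^2(1+|\rho|^2)^{2b}\Bigr)I .
\]
By Lemma~\ref{lem:growth}(i), for large $N_1$ the polynomial
\[
Q_2=Q_1+w^{N_1}E\,(1+|\rho|^2)^{2b}(1+|z|^2)^D\in\mathfrak a^2
\]
satisfies $\nabla^2_{zz}Q_2\succ0$ everywhere.

Let $d$ be an even multiple of all the $k_i$ with $2d>\deg_yQ_2$. Put
\[
\Lambda=(1+|y|^2)^N\Bigl(\sum_iG_i^{2d/k_i}+(|z|^2-R^2)^d\Bigr)\in\mathfrak a^2 .
\]
Its leading form is $|y|^{2N}(\sum_i\rho_i^{2d}+|z|^{2d})$, which does not depend on $x$. Apply the computation \eqref{eq:hess} on the unit sphere, with $\omega=|y|^2$. It shows that for large $N$ this form has positive definite Hessian away from the origin. Consequently, any element of $\cO[y]$ with this leading form has Hessian at least $I$ outside a ball whose radius is a power of $w$.

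We apply Lemma~\ref{lem:growth}(ii) twice, on such balls. First, for large $N_2$, the polynomial $Q_3=\Lambda+w^{N_2}Q_2$ has $\nabla^2_{zz}Q_3\succ0$ everywhere. It has the same leading form as $\Lambda$. Second, $\nabla^2_{yy}Q_0$ is positive semidefinite and its kernel consists of the $z$-directions. So, for large $N_3$, the polynomial $Q=Q_3+w^{N_3}Q_0$ has positive definite Hessian everywhere, and at least $I$ outside such a ball.

Clear denominators by a positive polynomial in $x$, and multiply by a power of $w$. By Lemma~\ref{lem:growth}(i), $Q$ becomes a strongly convex polynomial. Its gradient vanishes at $(\rho^*,s)$, because $Q_3\in\mathfrak a^2$ and $\partial_{\rho_i}Q_0=G_i$. Taking $P=w^{N_0}z_1$ finishes the proof.
\end{proof}

\subsection{Value functions with a constrained lower level}\label{sec:box}

Constraints allow the lower level to select one real branch among several.

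\begin{theorem}[Strongly convex lower levels on a cube]\label{thm:box}
The value functions of problems with a strongly convex lower level on a cube are exactly the max--min Nash functions.
\end{theorem}

\begin{theorem}[A polynomial converse of Berge's theorem]\label{thm:berge}
The value functions of problems with a well-posed convex lower level on a cube are exactly the continuous semi-algebraic functions.
\end{theorem}

Both proofs use the following device, on a general set $\Omega=\{v\ne0\}$.

\begin{definition}[Towers]
A \emph{tower} is a continuous semi-algebraic map $s=(s^0,\dots,s^l)$ on $\Omega$ with nonnegative coordinates. The block $s^0$ is a list of scale functions. For each $j\ge1$ there must be $g_j\in\cO[y^0,\dots,y^j]$ such that, for every $x\in\Omega$:
\begin{itemize}
\item $g_j$ is nonnegative on the nonnegative orthant and vanishes at $s(x)$;
\item $g_j(x,s^0(x),\dots,s^{j-1}(x),\cdot)$ has positive definite Hessian on the nonnegative orthant.
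\end{itemize}
Let $\cT(\Omega)$, or simply $\cT$, be the set of functions $a(x,s(x))$ with $s$ a tower and $a\in\cO[y]$.
\end{definition}

Two towers can be merged, so $\cT$ is an $\cO$-algebra. A tower remains a tower when $\Omega$ is made smaller.

\begin{lemma}[A tower is a single convex program]\label{lem:compile}
Let $s$ be a tower with $m$ coordinates, all at most $w^N$. There is $Q\in\cO[y]$ such that, for every $x\in\Omega$, $Q(x,\cdot)$ has positive definite Hessian on $[0,w^N]^m$ and attains its minimum over this box at $s(x)$.
\end{lemma}
\begin{proof}
Let $Q_0$ be the sum of the potentials of $s^0$, and $E_0$ the sum of the squares of their equations. Put $E_j=E_{j-1}+g_j$. On the orthant, $E_j$ is nonnegative and vanishes only at $(s^0,\dots,s^j)$. Define
\[
Q_j=g_j+w^aE_{j-1}|y^j|^2+w^bQ_{j-1}.
\]
By induction, each of the three terms is minimal at $s$. By Lemma~\ref{lem:growth}(ii) with $B=2E_{j-1}I$, the $y^j$-block of the Hessian is positive definite on the box for large $a$. By the same lemma with $B=\nabla^2Q_{j-1}$, the full Hessian is positive definite for large $b$. Take $Q=Q_l$.
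\end{proof}

\begin{lemma}[Operations on towers]\label{lem:ops}
\leavevmode
\begin{enumerate}
\item[(i)] $\cT$ is closed under $\max$, $\min$ and inversion of positive elements.
\item[(ii)] For each $D\ge2$ there is $\delta_D>0$ with the following property. If $e_0,\dots,e_D\in\cT$ satisfy $|e_i|\le\delta_D$ and $e_0\le0$, then $H(u)=u+\sum_{i=0}^De_iu^i$ has exactly one root in $[0,1)$, and this root belongs to $\cT$.
\item[(iii)] Every finite open semi-algebraic cover $(U_j)$ of $\Omega$ has a partition of unity $(\lambda_j)$ in $\cT$, with $\lambda_j$ vanishing outside a closed semi-algebraic set contained in $U_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $a\in\cT$, the polynomial $(z-z'-a)^2+zz'$ appends the positive and negative parts $(a_+,a_-)$ to a tower. If $a>0$, then $(az-1)^2$ appends $1/a$.

(ii) The polynomial $G(z)=(1+z)^DH(z/(1+z))$ is a small perturbation of $z(1+z)^{D-1}$. For small $\delta_D$, the nonconstant coefficients of $G$ and all coefficients of $(G^2)''$ are therefore positive. As $G(0)=e_0\le0$, there is a unique root $z\ge0$, and $G^2$ appends it to a tower. Then $u=z/(1+z)\in\cT$.

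(iii) By the finiteness theorem, $U_j=\{a_j>0\}$ with $a_j$ a max--min of polynomials. We have $\max_ja_j>w^{-N}$ for some $N$. Divide the functions $(a_j-w^{-N})_+$ by their sum.
\end{proof}

\begin{proposition}[Approximation by towers]\label{prop:approx}
Let $h$ and $\eta>0$ be continuous and semi-algebraic on $\Omega$. There is $a\in\cT$ with $|h-a|<\eta$.
\end{proposition}
\begin{proof}
Let $\alpha$ be closed, and put $K=\cT(\alpha)\subseteq R_\alpha$. We check that $K$ is real closed.

It is a field. If $a(\alpha)\ne0$, then by Lemma~\ref{lem:spec}(ii) its inverse is the value of $a/\max(a^2,w^{-N})$ for large $N$. The residue field of $K$ is $\RR$. Its value group is divisible by Lemma~\ref{lem:scale}, since $K$ is algebraic over $\RR(x(\alpha))$.

Let $H=u+\sum e_iu^i$ have infinitesimal coefficients $e_i\in K$. Replacing $H(u)$ by $-H(-u)$ if necessary, we may assume that $e_0\le0$. Truncating representatives of the $e_i$ to the ranges required in Lemma~\ref{lem:ops}(ii) does not change their values at $\alpha$. So $H$ has a root $u\in K\cap[0,1)$, and $u=-\sum e_iu^i$ is infinitesimal. By (V1) and (V2), $K$ is real closed.

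It follows that $K=R_\alpha$. Choose $a_\alpha\in\cT$ with $a_\alpha(\alpha)=h(\alpha)$. Finitely many of the open sets $\{|h-a_\alpha|<\eta\}$ cover $\Omega$. Combine the corresponding $a_\alpha$ by a partition of unity.
\end{proof}

\begin{proposition}[Simple roots are computed exactly]\label{prop:roots}
Let $C\subseteq\Omega$ be closed and let $\theta\colon C\to\RR$ be continuous and semi-algebraic. Suppose that $F(x,\theta)=0$ and $\partial_tF(x,\theta)\ne0$ on $C$, for a polynomial $F(x,t)$. Then $\theta$ is the restriction of an element of $\cT$.
\end{proposition}
\begin{proof}
Extend $\theta$ continuously and semi-algebraically to $\Omega$. Choose $M$ such that, on $C$, we have $|\partial_tF(x,\theta)|\ge w^{-M}$ and all $t$-derivatives of $F$ are bounded by $w^M$ on $[\theta-1,\theta]$. Let $\eta=w^{-N}$, and choose $a\in\cT$ with $0<\theta-a<\eta^2$. For large $N$ and $x\in C$, the derivative $\partial_tF$ stays within a factor $2$ of $\partial_tF(x,\theta)$ on $[a,\theta]$. Hence
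\[
\frac{F(x,a+\eta u)}{\eta\,\partial_tF(x,a)}=u+e_0+\sum_{i\ge2}e_iu^i,\qquad-4\eta\le e_0\le0,\qquad|e_i|\le2\eta w^{2M}.
\]
If $b\in\cT$ has no zero on $C$, then $1/b=b/\max(b^2,w^{-N'})$ on $C$ for large $N'$. So the $e_i$ are restrictions of elements of $\cT$. For large $N$, these elements can be truncated to satisfy Lemma~\ref{lem:ops}(ii) without changing them on $C$. The resulting root $u\in\cT$ equals $(\theta-a)/\eta$ on $C$. Thus $\theta=a+\eta u$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Take $v=1$ and let $h$ be max--min Nash. Refine its cover so that all the functions $h_{ij}$ have the form given in Lemma~\ref{lem:AM}(ii). By Proposition~\ref{prop:roots} and Lemma~\ref{lem:ops}(i), $h$ agrees with an element of $\cT$ on any closed semi-algebraic set contained in a member of the cover. A partition of unity gives $h\in\cT$.

Append $(h_+,h_-)$ to a tower for $h$ and apply Lemma~\ref{lem:compile}. Rescale the box to a cube, clear denominators by a positive polynomial, and multiply by a power of $w$. The resulting lower level is strongly convex, and $h$ is $w^N$ times the difference of two coordinates of its response.

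Conversely, let the lower level be strongly convex on a cube $\cY$. Let $\Pi$ be the projection onto $\cY$, and abbreviate $\nabla_yQ(x,\cdot)$ to $\nabla Q$. For any $y\in\RR^m$, put $y'=\Pi(y-\nabla Q(y))$. Strong convexity and the variational inequalities for $y'$ and $s=s(x)$ give the usual error bound \cite{Pang}:
\[
|y'-s|^2\le\ip{\nabla Q(y')-\nabla Q(s)}{y'-s}\le\ip{\nabla Q(y')-\nabla Q(y)+y-y'}{y'-s}.
\]
So $|y-s|$ is at most a locally bounded multiple of $|y-y'|$. By Lemma~\ref{lem:growth}(i) on $\RR^{n+m}$, there is a positive polynomial $L$ such that
\[
\Phi(x,y):=P(x,y)+L(x,y)\|y-y'\|_1\ge\varphi(x),
\]
with equality at $y=s(x)$. The function $\Phi$ is a max--min of polynomials.

For a face $F$ of $\cY$, let $C_F$ be the set of $x$ such that $s(x)$ lies in $F$ and is a critical point of the restriction of $Q(x,\cdot)$ to the affine hull of $F$. These closed sets cover $\RR^n$. Let $U_F$ be the set of points near which the critical point of this restriction nearest to $s(x)$ is unique, nondegenerate and continuous in $x$. Call this critical point $s_F(x)$. The set $U_F$ is open and semi-algebraic. By the implicit function theorem, it contains $C_F$ and $s_F$ is Nash on it.

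For each nonempty family $\mathcal F$ of faces,
\[
\varphi(x)=\min_{F\in\mathcal F}\Phi(x,s_F(x))\qquad\text{on}\quad\bigcap_{F\in\mathcal F}U_F\setminus\bigcup_{F\notin\mathcal F}C_F .
\]
These open sets cover $\RR^n$, so $\varphi$ is max--min Nash.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:berge}]
Necessity follows from Berge's theorem and Tarski--Seidenberg. For sufficiency, call a continuous function on $\RR^n$ \emph{elementary} if, for some nonzero polynomial $v$, it vanishes on $\{v=0\}$ and belongs to $\cT(\{v\ne0\})$ on the complement. We call $\{v=0\}$ its \emph{exceptional set}.

\paragraph{Step 1: every continuous semi-algebraic $h$ is a finite sum of elementary functions.}
We prove the following statement by Noetherian induction on real algebraic sets $V$: on $V$, the function $h$ equals a finite sum of elementary functions whose exceptional sets lie in $V$. The case $V=\emptyset$ is trivial, and the case $V=\RR^n$ is our goal.

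Let $V_1$ be an irreducible component of $V\ne\emptyset$. Among the polynomials describing the graph of $h$, take those that are not identically zero on $V_1\times\RR$. Their product vanishes on the graph over $V_1$, since otherwise a fibre of the graph would contain an interval. Take the squarefree part of this product over the function field of $V_1$, and clear denominators. We obtain a polynomial $F$ and an algebraic set $V'\subsetneq V$, containing the other components, such that $h(x)$ is a simple root of $F(x,\cdot)$ on $V\setminus V'$.

Let $g$ be the sum that the induction hypothesis provides for $V'$. Write $V'=\{v=0\}$ and $\Omega=\RR^n\setminus V'$. Then $g|_\Omega\in\cT(\Omega)$. Propositions~\ref{prop:roots} and~\ref{prop:approx} give $f,b\in\cT(\Omega)$ with
\[
f=h\ \text{ on }V\setminus V',\qquad|h-g|\le b\le|h-g|+v^2\ \text{ on }\Omega .
\]
Since $h=g$ on $V'$, the function $b$ tends to zero at $V'$. So $\max(-b,\min(f-g,b))$, extended by zero, is elementary. It equals $h-g$ on $V$, which completes the induction.

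\paragraph{Step 2: elementary functions are value functions.}
Let $f$ be elementary. After division by a positive polynomial, we may assume that $|f|\le\frac12$. Append $(f_+,f_-)$ to a tower for $f$. Apply Lemma~\ref{lem:compile}, with $N$ so large that the other coordinates have sum at most $w^{N-1}$. Rescale those other coordinates by $w^{-N}$ and restrict to the unit cube. Multiply the objective by $v^2q^2$, where $q$ is a common denominator.

This gives a polynomial $Q'$ that vanishes identically in $y$ when $v(x)=0$. When $v(x)\ne0$, it is strictly convex on the cube, and $f_+(x),f_-(x)$ are two coordinates of its minimizer $\hat s(x)$. The sum $S(x)$ of the coordinates of $\hat s(x)$ is at most $w^{-1}+|f|\le1$. In particular, $S$ extends continuously by zero to $\{v=0\}$.

The {\L}ojasiewicz inequality gives an integer $k\geq1$ and a positive polynomial $c$ with $S^k\le cv^2$ on $\RR^n$. On the cube in the variables $(y,r,t)$, consider
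\[
Q=Q'(x,y)+\Bigl(\frac{r^{k+1}}{k+1}-c\,v^2r\Bigr)+\Bigl(\sum_iy_i+t-r\Bigr)^2 .
\]
All three terms are convex. The middle one has the unique minimizer $r^*=\min(1,(cv^2)^{1/k})\ge S$.
\begin{itemize}
\item If $v(x)\ne0$, the three terms are simultaneously minimal at $(\hat s,r^*,r^*-S)$ and nowhere else.
\item If $v(x)=0$, minimality forces $r=0$, and then $y=0$ and $t=0$.
\end{itemize}
So the lower level is well posed, and $f$ is a difference of two coordinates of the response. A sum of elementary functions is represented by adding the objectives, in disjoint sets of variables.
\end{proof}

\begin{remark}
In Theorems~\ref{thm:box} and~\ref{thm:berge}, convexity on the cube cannot be replaced by convexity on all of $\RR^m$. On some open ball, the response is Nash and stays in the relative interior of one face. If $Q(x,\cdot)$ is globally convex, the response is then the only critical point on the affine hull of that face. By Lemma~\ref{lem:parity}, $\varphi$ has odd degree on this ball. This rules out $\sqrt{1+x^2}$.
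\end{remark}

\subsubsection{General convex lower-level constraints}

When $\cY$ may be chosen freely, one explicit objective serves for all targets.

\begin{theorem}[Lipschitz functions are coordinates of projections]\label{thm:lip}
The value functions of problems with a strongly convex lower level on a compact convex set are exactly the locally Lipschitz semi-algebraic functions. One can take $m=n+2$ and a quartic $Q$ that depends only on $n$.
\end{theorem}
\begin{proof}
Strong convexity gives $|s(x)-s(x')|\le|\nabla_yQ(x,s(x))-\nabla_yQ(x',s(x))|$. This proves necessity.

Let $f$ be locally Lipschitz and semi-algebraic. Let $\sigma(x)=(2x,|x|^2-1)/(1+|x|^2)$ be the inverse stereographic projection, whose conformal factor is $2/(1+|x|^2)$. By Lemma~\ref{lem:growth}(i), for large $N$ both $|h|$ and the local Lipschitz modulus of $h=f/w^N$ are at most $1/(2+2|x|^2)$. So $h\circ\sigma^{-1}$, extended by zero at the pole, is $\frac14$-Lipschitz for the geodesic distance. In particular,
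\[
|h|\le\tfrac12,\qquad|h(x)-h(x')|\le\tfrac12|\sigma(x)-\sigma(x')| .
\]

Put $a=\sqrt{1-h^2}$, $s=((2-a)\sigma,h)$ and $c=(2\sigma,0)$. Let primes denote evaluation at $x'$. Using $a^2+h^2=1$ and $|\sigma|=1$, we find
\[
2\ip{c-s}{s'-s}=(a-a')^2+(h-h')^2-a(2-a')|\sigma-\sigma'|^2 .
\]
This is nonpositive, because $|a-a'|\le|h-h'|$ and $a(2-a')\ge\sqrt3/2$.

Hence $s(x)$ is the projection of $c(x)$ onto the closed convex hull $\cY$ of $s(\RR^n)$. This set is compact and semi-algebraic. Take $Q=(1+|x|^2)(\frac12|y|^2-\ip{c(x)}y)$ and $P=w^Ny_{n+2}$.
\end{proof}

\subsection{Summary of the results}

Theorems~\ref{thm:free}, \ref{thm:box}, \ref{thm:berge} and~\ref{thm:lip} prove Theorem~\ref{thm:main}. In every construction, $P$ is linear in $y$.

\begin{proof}[Proof of Corollary~\ref{cor:hidden}]
In the first statement, the value function is continuous and semi-algebraic, so Theorem~\ref{thm:berge} applies. In the second, $s$ is Nash by the implicit function theorem. Lemma~\ref{lem:parity} and Theorem~\ref{thm:free} then give the result.
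\end{proof}

Table~\ref{tab:summary} lists the four classes, which decrease strictly. For its second row, note that $x_1^2+x_2^2$ has no analytic square root near the origin.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Lower level & $\cY$ & Exact class of value functions & Not in the next row\\
\midrule
convex, well posed & cube & continuous semi-algebraic & $\sqrt{|x|}$\\
strongly convex & compact convex & locally Lipschitz semi-algebraic & $\sqrt{x_1^2+x_2^2}$\\
strongly convex & cube & max--min Nash & $\sqrt{1+x^2}$\\
strongly convex & $\RR^m$ & Nash, single real branch & \\
\bottomrule
\end{tabular}
\caption{Value functions under the four regularity assumptions.}\label{tab:summary}
\end{table}

\section{Computational complexity of regular bilevel optimization}\label{sec:comp}

\subsection{Preliminaries on the existential theory of the reals}

The class $\exists\RR$ consists of the problems that reduce in polynomial time to deciding an existential sentence over $\RR$. It is the class of single-level polynomial feasibility problems. The inclusion $\Sigma_2^p\subseteq\exists\RR$ is not known, and it fails relative to an oracle \cite{HMMP}.

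\begin{problem}[Bilevel decision problem]\label{prob:dec}
Given integer polynomials $P,Q$ and a quantifier-free formula for $\cY$, with exponents written in unary, decide whether $\varphi(x)<0$ for some $x\in[0,1]^n$.
\end{problem}

We use one consequence of effective quantifier elimination \cite[Chapter 14]{BPR}. A nonzero real number defined by a formula of length $L$, with a bounded number of quantifier alternations, has absolute value between $2^{-2^{\mathrm{poly}(L)}}$ and $2^{2^{\mathrm{poly}(L)}}$. These two bounds have existential definitions of polynomial length, by repeated squaring.

For hardness we use the same source problem as \cite{BLPV}. It is $\Sigma_2^p$-hard; see \cite{EW,CCLW} and the account in \cite[Appendix D]{BLPV}.

\begin{problem}[Subset sum interval]\label{prob:ssi}
Given positive integers $q_1,\dots,q_k$, $R$ and $n\le k$, decide whether some integer in $[R,R+2^n-1]$ is not a subset sum of the $q_i$.
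\end{problem}

\subsection{Convex lower levels reduce to a single level}

\begin{theorem}[Upper bound for convex lower levels]\label{thm:ER}
Consider instances of Problem~\ref{prob:dec} with a convex lower level, in which $\cY$ is compact and has nonempty interior. Each such instance can be transformed in polynomial time into an equivalent existential sentence over $\RR$.
\end{theorem}

The polynomials describing $\cY$ need not be convex and need not satisfy any qualification condition. The Karush--Kuhn--Tucker conditions are therefore unavailable. We use certificates that involve only membership in $\cY$.

Suppose that $|y|\le R$ on $\cY$. Call a pair $(a,b)\in\RR^m\times\RR$ \emph{certified} if there are $p\notin\cY$, points $v_1,\dots,v_m\in\cY$, vectors $u_1,\dots,u_m$ and $\tau>0$ with
\[
\ip{u_j}{p-v_k}=\tau\delta_{jk},\qquad\ip{u_j}p+R|u_j-a|\le b\qquad(1\le j,k\le m).
\]

\begin{lemma}[Duality from membership]\label{lem:cuts}
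We have $\max_{y\in\cY}\ip cy<t$ if and only if there are $m$ certified pairs $(a_i,b_i)$ and numbers $\lambda_i\ge0$ with $c=\sum\lambda_ia_i$ and $\sum\lambda_ib_i<t$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be certified, and suppose that some $y\in\cY$ has $\ip ay\ge b$. Then $\ip{u_j}{y-p}\ge0$ for all $j$. So $y-p=\sum_k t_k(p-v_k)$ with $t_k\ge0$. This makes $p$ a convex combination of $y$ and the $v_k$, a contradiction. The condition is therefore sufficient.

Now let $y_0$ be a boundary point with a unique outer unit normal $a$, and let $b>\ip a{y_0}$. Choose a basis $(u_j)$ close to $a$ whose mean is $a$. Its dual basis $(d_k)$ satisfies $\ip a{d_k}>0$. Hence $y_0-\tau d_k$ is interior to $\cY$ for small $\tau>0$. Taking $p\notin\cY$ close to $y_0$ and $v_k=p-\tau d_k$ shows that $(a,b)$ is certified.

Such points $y_0$ are dense in the boundary, so the certified half-spaces $\{\ip ay\le b\}$ intersect exactly in $\cY$. If $\max_\cY\ip cy<t$, then by compactness finitely many of them define a polytope on which $\ip cy<t$. A basic optimal solution of the dual linear program gives the $\lambda_i$.
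\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
The gap $\gamma(x,y)=\max_{y'\in\cY}\ip{\nabla_yQ(x,y)}{y-y'}$ is continuous and nonnegative on $[0,1]^n\times\cY$. By convexity, it vanishes exactly when $y\in\Theta(x)$. In particular, the optimal value $\varphi^*$ is attained.

Effective quantifier elimination gives a valid $R$, and a number $\delta>0$ such that $\varphi^*<0$ implies $\varphi^*\le-\delta$. Apply it once more to the minimum of $\gamma$ on the compact set where $P\le-\delta$. This gives $\varepsilon>0$ such that the minimum, if the set is nonempty, is either zero or at least $\varepsilon$. Therefore
\[
\varphi^*<0\iff\exists x\in[0,1]^n\ \exists y\in\cY:\quad P(x,y)\le-\delta\ \text{ and }\ \gamma(x,y)<\varepsilon .
\]
By Lemma~\ref{lem:cuts} with $c=-\nabla_yQ(x,y)$, the right side is an existential sentence of polynomial length.
\end{proof}

\subsection{Well-posed lower levels remain $\Sigma_2^p$-hard}

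\begin{theorem}[Hardness with a unique response]\label{thm:hard}
Problem~\ref{prob:dec} is $\Sigma_2^p$-hard for well-posed lower levels on a cube, even when $P$ and $Q$ are quadratic in $y$.
\end{theorem}
\begin{proof}
Given an instance of Problem~\ref{prob:ssi}, put
\[
\tilde q_i=q_i+2^{-i-3},\qquad B=R+2^n+\sum_i\tilde q_i,\qquad\eta=2^{-n-k-7},\qquad\varepsilon=2^{-k-5}B^{-3},
\]
\[
F(x)=R+\sum_{j=1}^n2^{j-1}x_j,\qquad\tau(x)=\eta^2-\sum_{j=1}^nx_j^2(1-x_j)^2 .
\]
With $y=(u,u',r)\in[0,1]^{2k+1}$, define
\begin{align*}
Q&=\ip u{u'}+\sum_i(u_i+u_i'-r)^2+\varepsilon\bigl(Fr-\ip{\tilde q}u\bigr)^2+r^2-2\tau r,\\
P&=r^2/9-\bigl(Fr-\ip{\tilde q}u\bigr)^2 .
\end{align*}
Denominators can be cleared in polynomial time. We minimize $Q$ on the whole nonnegative orthant, where it is coercive. The minimizer will turn out to lie in the cube.

If $\tau(x)\le0$, the unique minimizer is $y=0$, and $\varphi(x)=0$.

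Suppose that $\tau(x)>0$. Then each $x_j$ is within $2\eta$ of $\{0,1\}$. So $|F(x)-S|\le2^{-k-6}$, where $S$ is the integer value of $F$ at the nearest vertex. The function $Q$ is strictly concave in the direction that increases $u_i$ and decreases $u_i'$ equally. Hence every minimizer has $u_iu_i'=0$ for all $i$. It thus has the form
\[
u_i=z_i(r+d_i),\qquad u_i'=(1-z_i)(r+d_i),\qquad z\in\{0,1\}^k .
\]

Fix $z$, and put $\Delta_z=F-\ip{\tilde q}z$ and $\nu_z=1+\varepsilon\sum_iz_i\tilde q_i^2$. As a function of $(d,r)$, $Q$ is a strictly convex quadratic. Its unconstrained minimizer is
\[
r=\frac{\tau}{1+\varepsilon\Delta_z^2/\nu_z},\qquad d_i=\frac{\varepsilon z_i\tilde q_i\Delta_z}{\nu_z}\,r ,
\]
and its minimum is $-\tau^2/(1+\varepsilon\Delta_z^2/\nu_z)$. Since $|d_i|<r\le\eta^2$, the corresponding point lies in the cube.

The optimal patterns $z$ are thus the minimizers of $|\Delta_z|/\sqrt{\nu_z}$. This quantity is within $2^{-k-5}$ of $|S-\ip{\tilde q}z|$. The latter numbers are multiples of $2^{-k-3}$. They are pairwise distinct, because their distances to $\mathbb Z$ are $\sum_iz_i2^{-i-3}$. So the optimal $z$ is unique, and the lower level is well posed.

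At the response, $P=r^2(1/9-\Delta_z^2/\nu_z^2)$. If $S$ is a subset sum, then $|\Delta_z|/\nu_z\le\frac18+\frac1{64}<\frac13$. Otherwise $|\Delta_z|/\nu_z\ge(\frac78-\frac1{64})/\sqrt2>\frac13$. Finally, $\tau>0$ at every vertex of $[0,1]^n$. So $\varphi$ takes a negative value on $[0,1]^n$ exactly for the positive instances.
\end{proof}

\begin{corollary}[The price of convexification]
Unless $\Sigma_2^p\subseteq\exists\RR$, the conversion in the first part of Corollary~\ref{cor:hidden} cannot be carried out in polynomial time.
\end{corollary}

\section{Conclusion}

The two kinds of hardness found in \cite{BLPV} have different remedies. The geometry of the value function is controlled by the uniqueness and stability of the response, and convexity imposes no further restriction. The second level of computational complexity survives uniqueness, and convexity removes it. A nonconvex regular class covered by Corollary~\ref{cor:hidden} therefore produces no new value functions, although it may describe them more concisely. The constructions for parts (a), (c) and (d) of Theorem~\ref{thm:main} use compactness and give no bounds on the degree or on $m$. Finding such bounds remains open.

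\appendix

\section{Proofs of the preliminary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
(i) The sets $C\cap\{w\le t\}$ are compact. The supremum of $|f|$ on them is a nondecreasing semi-algebraic function of $t\ge2$, and hence is at most $t^N$. For the lower bound, apply this to $1/f$.

(ii) This is a parametric form of Finsler's lemma. Let $\lambda(x)$ be the infimum of all $\lambda\ge0$ such that $A+\lambda B\succ0$ on the fibre of $K$ over $x$. This function is semi-algebraic. Over a compact subset of $\Omega$, the triples $(x,y,\xi)$ with $(x,y)\in K$ and $|\xi|=1$ form a compact set. It is covered by the increasing open sets $\{\xi^\top(A+\lambda B)\xi>0\}$. So $\lambda(x)$ is locally bounded, and (i) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AM}]
We follow \cite{AM} and \cite[Section 8.4]{BCR}. The integral closure $A$ of $\RR[x,h]$ in its fraction field is finitely generated, say $A=\RR[x,s]$ with $s_1=h$. Its elements are Nash on $U$, since rings of analytic germs are integrally closed.

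Fix $x_0\in U$. The local ring of $A$ at $(x_0,s(x_0))$ is normal of dimension $n$. By Zariski's theorem on analytic irreducibility, its completion is a domain of dimension $n$. Taylor expansion maps this completion onto $\RR[[x-x_0]]$, and is therefore an isomorphism. So $A$ is \'etale over $\RR[x]$ along the graph of $s$, which gives (i).

By the local structure of \'etale maps \cite[Tag 00UE]{Stacks}, the \'etale locus is covered by finitely many basic open sets with coordinate rings $(\RR[x,t]/(F))[1/b]$, in which $\partial_tF$ is invertible. Pulling these sets back to $U$ gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
(i) The space $\widetilde\Omega$ is quasi-compact, and each of its nonempty closed subsets contains a closed point.

(ii) The point $\alpha$ is the only ultrafilter that contains all the closed members of $\alpha$. If each of these members met $\{f=0\}$, some ultrafilter would contain them all and also $\{f=0\}$. This is impossible, since $f(\alpha)\neq0$. So $f$ has no zero on some closed $C\in\alpha$, and Lemma~\ref{lem:growth}(i) applies.
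\end{proof}

\section{Relation to earlier work}\label{app:related}

The closest work is \cite{BLPV}. It characterizes value functions for general lower levels, and for convex lower levels on compact convex semi-algebraic sets. For convex lower levels on boxes, it represents piecewise polynomial functions. Minimizers there need not be unique, and strong convexity is not treated. Theorem~\ref{thm:main} concerns the complementary, well-posed regime. Theorem~\ref{thm:hard} keeps the source problem and the binary encoding of \cite{BLPV}, with a different lower level.

Komiya \cite{Komiya} proved an inverse of Berge's theorem with continuous objectives. Baes, Diehl and Necoara \cite{BDN} realized continuous control laws by parametric convex programs, and Hempel, Goulart and Lygeros \cite{HGL} treated piecewise affine laws. Taking the convex hull of a lifted graph, as in Theorem~\ref{thm:lip}, is in the spirit of this literature. Jin et al.\ \cite{Jin} proved approximation theorems for solution maps of linear and quadratic programs. Slot, Steurer and Wiedmer \cite{SSW} bounded the minimizers of convex polynomials and gave examples of irrational ones.

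Kurdyka and Spodzieja \cite{KS} convexify positive polynomials by multiplying them with a power of $1+|z|^2$. Lemma~\ref{lem:convexify} uses their idea, with the norm adapted to the Hessian at a zero. Proposition~\ref{prop:approx} is an analogue, for towers, of Efroymson's approximation theorem \cite[Section 8.8]{BCR}. Continuous functions that are integral over the polynomials were generated from virtual roots in \cite{GLM}. The max--min condition in Theorem~\ref{thm:box} should not be confused with being continuous and piecewise Nash. The corresponding identification for polynomials is the Pierce--Birkhoff conjecture, which was recently disproved \cite{LLR}.

Lemma~\ref{lem:cuts} is a nondeterministic counterpart of the reduction from optimization to membership in \cite{GLS}. For semidefinite programs, exact certificates of polynomial size are due to Ramana \cite{Ramana}.

\end{document}
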